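\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\setlist[enumerate]{label=\normalfont(\roman*),ref=\roman*}
\newtheorem{thm}{Theorem}[section]
\newtheorem{ithm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{definition}[thm]{Definition}
\newtheorem{idef}{Definition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\on}{\operatorname}
\newcommand{\Nef}{\on{Nef}}
\newcommand{\NE}{\overline{\on{NE}}}
\newcommand{\hvol}{\widehat{\on{vol}}}
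\newcommand{\esssup}{\on{ess\,sup}}
\newcommand{\calg}{c^{\textnormal{alg}}}
\newcommand{\ealg}{e^{\textnormal{alg}}}
\newcommand{\cech}{c^{\textnormal{ECH}}}

\begin{document}
\title{Algebraic capacities of normal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a Weyl law with bounded error for the algebraic capacities of any pseudo-effective curve class on any normal projective variety. The case of surfaces settles a conjecture of Wormleighton. For a big and nef real polarisation we find all limit points of the error term and its distribution, and for an ample one we find the exact rate of convergence. For a general big curve class we compute the lower limit and the distribution of the error term, and show by example that the formulae of the nef case can fail. We deduce a criterion for convergence on weakly polarised surfaces, which answers a question of Chaidez--Wormleighton, and sharp remainder estimates for the ECH capacities of rational-sloped convex toric domains.
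\end{abstract}
\maketitle

\section{Introduction}

Algebraic capacities record the least degree of a nef divisor whose Euler characteristic reaches a given size. Wormleighton \cite{wor} developed their theory on surfaces, where they obstruct symplectic embeddings, and found two terms of their asymptotics when the surface is smooth or toric and the polarisation is a multiple of an integral class. In this paper we remove the restrictions on the dimension, the singularities, and the polarisation. The method is to turn the optimisation problem into a question about lattice points near a ray in the nef cone.

\subsection{The algebraic Weyl law}

We always write $Y$ for a normal complex projective variety of dimension $n\geq2$ and Picard number $\rho$. A \emph{divisor} is a $\Q$-Cartier Weil $\Z$-divisor, a \emph{class} is a real numerical class, and $\chi(D)=\chi(\mO_Y(D))$. The canonical Weil divisor $K_Y$ need not be $\Q$-Cartier. The following definition is proposed in \cite[\S1.4]{wor}.

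\begin{idef} The \emph{$k$th algebraic capacity} of a curve class $C$ on $Y$ is
$$\calg_k(Y,C):=\inf\{D\cdot C:D\text{ a nef divisor},\ \chi(D)\geq k+\chi(\mO_Y)\}.$$
The \emph{gap} is $\on{gap}(Y,C):=\limsup_{k\to\infty}(\calg_{k+1}(Y,C)-\calg_k(Y,C))$.
\end{idef}

On a surface every divisor class $A$ defines a curve class. Wormleighton conjectured that $\calg_k(Y,A)^2/k\to2A^2$ for all normal surfaces and all big and nef $A$ \cite[Conj.~4.1]{wor}, and proved this for smooth and for toric surfaces. To state the general result we need the volume of a pseudo-effective curve class, studied by Xiao \cite{xiao} and Lehmann--Xiao \cite{lx}:
$$\hvol(C):=\inf_{D\text{ big and nef}}\left(\frac{(D\cdot C)^n}{D^n}\right)^{1/(n-1)}.$$
It satisfies $\hvol(A^{n-1})=A^n$ for big and nef $A$. Define the error terms
$$\ealg_k(Y,C):=\calg_k(Y,C)-\big(n!\,\hvol(C)^{n-1}k\big)^{1/n}.$$

\begin{ithm}[Thm.~\ref{thm:weyl}] \label{i:weyl} For every normal projective variety $Y$ and every pseudo-effective curve class $C$ the sequence $\ealg_k(Y,C)$ is bounded. In particular \cite[Conj.~4.1]{wor} holds.
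\end{ithm}

No larger range of classes is possible. If $C$ is not pseudo-effective then some ample divisor is negative on it, and all the capacities equal $-\infty$.

\subsection{Sub-leading asymptotics for pseudo-polarised varieties}

Suppose that $Y$ is a smooth or toric surface and that $A$ is a real multiple of a big and nef $\Z$-divisor. The main asymptotic result of \cite{wor}, Thm.~4.10 together with Prop.~4.19, is
\begin{equation} \label{eqn:old} \tag{$\ast$}
\liminf_{k\to\infty}\ealg_k(Y,A)=\tfrac12K_Y\cdot A,\qquad\limsup_{k\to\infty}\ealg_k(Y,A)=\tfrac12K_Y\cdot A+\on{gap}(Y,A).
\end{equation}
Subsequent work has remained in complex dimension two. Wormleighton \cite{tow} bounded the error terms for towers of Looijenga pairs, and Cristofaro-Gardiner--Magill--McDuff \cite{cmm} computed the lower limit for the ECH capacities of all convex toric domains. Beiner \cite{bei} proved boundedness for the alternative ECH capacities of closed symplectic $4$-manifolds with $b_2^+=1$, and gave a conjecture and partial results on their finer behaviour. We show that (\ref{eqn:old}) needs no hypothesis beyond $A$ being big and nef.

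\begin{ithm}[Thm.~\ref{thm:nef}] \label{i:nef} Let $A$ be a big and nef class on a normal projective variety $Y$, and let $C=A^{n-1}$. Then $\on{gap}(Y,C)$ equals
$$g:=\inf\{D\cdot C:D\text{ a divisor},\ D\cdot C>0\},$$
and the set of limit points of $\ealg_k(Y,C)$ is the interval
$$\big[\tfrac12K_Y\cdot A^{n-1},\ \tfrac12K_Y\cdot A^{n-1}+g\big].$$
If $g>0$ the error terms are equidistributed in this interval. They converge if and only if $A^{n-1}$ is not proportional to a rational class.
\end{ithm}

The speed of convergence depends on how well $C$ is approximated by rational classes. Let $\Lambda^\vee$ be the lattice of curve classes that have integer degree on every divisor. Choose a norm and set
$$\Delta_C(x):=\max_{0\neq\xi\in\Lambda^\vee}\frac{1}{|\xi|+x\on{dist}(\xi,\R C)^2}.$$
We write $\asymp$ for equality up to positive constant factors for large $k$.

\begin{ithm}[Thm.~\ref{thm:rate} + Cor.~\ref{cor:rate}] \label{i:rate} Suppose that $A$ is ample, or that $n=2$ and $A$ is big and nef. Let $C=A^{n-1}$ and $\theta=\frac{\rho-1}{n(\rho+1)}$. Then
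$$\sup_{j\geq k}\big|\ealg_j(Y,C)-\tfrac12K_Y\cdot A^{n-1}\big|\asymp\Delta_C(k^{1/n}).$$
This is always at least a positive multiple of $k^{-\theta}$, and it equals $k^{-\theta+o(1)}$ for almost every ample $A$.
\end{ithm}

Thus for almost every polarisation the capacities determine the Picard number of $Y$.

\subsection{Sub-leading asymptotics for big classes}

By Lehmann--Xiao \cite{lx} a big curve class has a unique Zariski decomposition $C=B^{n-1}+N$, with $B$ big and nef, $N$ pseudo-effective, and $B\cdot N=0$. In Def.~\ref{def:profile} we use the tangent cone to the nef cone at $B$ to define a compact torus $\bT$ and an explicit bounded function $\psi\colon\bT\to\R_{\geq0}$, which we call the \emph{error profile}.

\begin{ithm}[Thm.~\ref{thm:profile}] \label{i:big} Let $C$ be a big curve class on a normal projective variety $Y$, and let $\kappa=\frac12K_Y\cdot B^{n-1}$. The error terms $\ealg_k(Y,C)$ have a limiting distribution, namely the push-forward of Haar measure under $\kappa+\psi$. Their lower limit is $\kappa+\inf\psi$. If $\inf\psi=0$ then their upper limit is $\kappa+\max\psi$.
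\end{ithm}

Chaidez--Wormleighton \cite{cw} extended the Weyl law to big classes $A$ on smooth or toric surfaces. They described the error terms when $A$ is a real multiple of a $\Z$-divisor, and asked for a characterisation of the classes for which the error terms converge.

\begin{ithm}[Cor.~\ref{cor:surface}] \label{i:surface} Let $A=B+N$ be a big class on a normal projective surface $Y$. Then $\liminf\ealg_k(Y,A)=\frac12K_Y\cdot B$, and $\ealg_k(Y,A)$ converges if and only if $B$ is not proportional to a rational class.
\end{ithm}

For big classes neither half of (\ref{eqn:old}) survives in general. On the Hirzebruch surface $\mathbb{F}_3$ the oscillation of the error terms can exceed the gap (Ex.~\ref{ex:hirz}). On a smooth rational variety of Picard number three their lower limit can exceed $\kappa$ (Ex.~\ref{ex:defect}).

\subsection{Remaining questions}

We leave two points open.
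\begin{itemize}
\item \emph{The upper limit when $\inf\psi>0$:} In this case we only show that it lies between $\kappa+\esssup\psi$ and $\kappa+\max\psi$. The case does not occur if $N=0$, if $n=2$, if $\rho\leq2$, or if the nef cone is rational polyhedral.
\item \emph{Rates on the boundary of the nef cone:} For $n\geq3$ the Hodge form of a big and nef class can be degenerate, and Thm.~\ref{i:rate} does not cover such classes.
\end{itemize}

\subsection*{Outline}

We collect the geometric input in \S\ref{sec:prelim}. In \S\ref{sec:asy} we prove Thm.~\ref{i:weyl} and Thm.~\ref{i:big}, and in \S\ref{sec:nef} we specialise to big and nef polarisations. Surfaces and the two examples are treated in \S\ref{sec:weak}, and ECH capacities in \S\ref{sec:ech}.

\section{Positivity on normal varieties} \label{sec:prelim}

\subsection{Divisors}

We use the following notation.
\begin{itemize}
\item $V=N^1(Y)_\R$, so that curve classes are linear forms on $V$.
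\item $\Nef(Y)\subseteq V$ is the nef cone and $\NE(Y)$ is its dual, the cone of pseudo-effective curve classes. A curve class is \emph{big} if it lies in the interior of $\NE(Y)$, that is, if it is positive on all nonzero nef classes.
\item $\Lambda\subseteq V$ is the group of classes of divisors. A linear or affine subspace of $V$ is \emph{rational} if it is spanned by points of $\Lambda$.
\item $\Pi\subseteq\Nef(Y)$ is a compact set all of whose translates contain the class of a Cartier divisor. It exists because the nef cone has interior.
\end{itemize}

Let $H$ be an ample Cartier divisor. We recall two facts from \cite[Thm.~9.6.3]{kle}. A Cartier divisor $L$ with $L\cdot H^{n-1}=L^2\cdot H^{n-2}=0$ is numerically trivial, and for a coherent sheaf $\mathcal{F}$ the number $\chi(\mathcal{F}(L))$ depends only on the numerical class of $L$. By the first fact the form $D\cdot D'\cdot H^{n-2}$ on $V$ is nondegenerate. It takes integer values when $D$ is a divisor and $D'$ is Cartier. Hence $\Lambda$ lies between the lattice of Cartier classes and its dual, and so is itself a lattice.

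We need the Hodge index theorem for real classes, and include the classical argument going back to Alexandrov.

\begin{lemma} \label{lem:hodge} Suppose that $A$ is ample, or that $n=2$ and $A$ is big and nef. Then $\delta^2\cdot A^{n-2}<0$ for all nonzero $\delta\in V$ with $\delta\cdot A^{n-1}=0$.
\end{lemma}

\begin{proof} For ample classes $A_1,\dots,A_{n-2}$ the form $D\cdot D'\cdot A_1\cdots A_{n-2}$ is negative semidefinite on the orthogonal complement of any ample class \cite[\S1.6]{laz}. It suffices to show that it is nondegenerate, since then it has signature $(1,\rho-1)$. We have seen this for $n=2$.

Let $n\geq3$ and let $\delta$ lie in the kernel. For an ample class $H$ let $q_H$ be the form with $H$ in place of $A_1$. Then $q_H(\delta,A_1)=0$, so $q_H(\delta,\delta)\leq0$. This linear function of $H$ vanishes at the interior point $A_1$ of the ample cone, and so vanishes identically. By semidefiniteness $\delta$ lies in the kernel of $q_H$. Replacing each $A_i$ in turn by a fixed ample Cartier divisor gives $\delta=0$.
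\end{proof}

\subsection{A uniform Riemann--Roch formula}

The two-term Riemann--Roch formula for powers of one line bundle on a normal variety is well known \cite[Thm.~A.1]{bhj}, and on normal surfaces the correction terms for reflexive sheaves of a given rank are bounded \cite{lan}. We require a version that is uniform over all divisors in any dimension.

\begin{prop} \label{prop:rr} There is a finite set of polynomials on $V$ of degree at most $n-2$ such that every divisor $D$ satisfies
$$\chi(D)=\frac{D^n}{n!}-\frac{K_Y\cdot D^{n-1}}{2(n-1)!}+p(D)$$
for some $p$ in the set. One can use the same $p$ for divisors that differ by a Cartier divisor.
\end{prop}

\begin{proof} Let $\pi\colon X\to Y$ be a projective resolution. In each coset of the group of Cartier divisors choose a representative $D_0$ whose class lies in a fixed bounded, and hence finite, subset of $\Lambda$. Write
$$M:=\lfloor\pi^*D_0\rfloor=\pi^*D_0-F.$$
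Then $F$ is exceptional with coefficients in $[0,1)$, and $\pi_*\mO_X(M)=\mO_Y(D_0)$. The numerical class of $M$ is bounded and integral. So there are finitely many possibilities for it and for the class of $F$.

The line bundles $\mO_X(M)$ therefore lie in finitely many components of $\on{Pic}(X)$, and are fibres of a line bundle $\mathcal{M}$ on $X\times S$ with $S$ of finite type. By generic flatness and Noetherian induction we may replace $S$ by a finite disjoint union of varieties over which all the sheaves $R^i(\pi\times\on{id})_*\mathcal{M}$ are flat. These sheaves are locally the cohomology of a bounded complex of $S$-flat modules, so their formation then commutes with restriction to fibres. Euler characteristics are constant in flat families. Hence only finitely many functions
$$L\mapsto\chi\big(R^i\pi_*\mO_X(M)\otimes\mO_Y(L)\big)$$
of the Cartier divisor $L$ occur. For $i\geq1$ the sheaf has support of codimension at least two because $Y$ is normal. By Snapper's theorem the function is then a polynomial of degree at most $n-2$ in the class of $L$.

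Let $D=D_0+L$. By the Leray spectral sequence $\chi(D)$ differs from $\chi(X,\pi^*D-F)$ by an alternating sum of these polynomials. Expand $\chi(X,\pi^*D-F)$ by Hirzebruch--Riemann--Roch. Since $F\cdot(\pi^*D)^{n-1}=0$ and $K_X\cdot(\pi^*D)^{n-1}=K_Y\cdot D^{n-1}$, the terms of degree $n$ and $n-1$ are as stated. The others form a polynomial in $D$ determined by the class of $F$.
\end{proof}

\subsection{Zariski decomposition for curves}

\begin{prop}[Lehmann--Xiao {\cite[\S5]{lx}}] \label{prop:zar} A big curve class can be written uniquely as $C=B^{n-1}+N$ with $B$ big and nef, $N\in\NE(Y)$, and $B\cdot N=0$. Every nef class $D$ satisfies
\begin{equation} \label{eqn:kt}
D\cdot C\geq D\cdot B^{n-1}\geq\big((B^n)^{n-1}D^n\big)^{1/n},
\end{equation}
with equality throughout exactly when $D\in\R_{\geq0}B$. In particular $\hvol(C)=B^n$.
\end{prop}

\begin{proof} We recall the argument. Maximise $D^n$ on the compact set $\{D\in\Nef(Y):D\cdot C=1\}$, and rescale a maximiser to a class $B$ with $B\cdot C=B^n$. For nef $D$, differentiating $(B+tD)^n/((B+tD)\cdot C)^n$ at $t=0$ gives $D\cdot C\geq D\cdot B^{n-1}$. This proves existence.

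For any decomposition (\ref{eqn:kt}) follows from the Khovanskii--Teissier inequality. If $D\neq0$ gives equality throughout then $D$ is big, and so is proportional to $B$ by the equality case \cite[Thm.~D]{bfj}, applied on a resolution. This determines the ray of $B$, and $B\cdot C=B^n$ determines its scale.
\end{proof}

If $A$ is big and nef then $A^{n-1}$ is big. Indeed, choose an ample class $H$ with $A-H$ effective. Then $D\cdot A^{n-1}\geq D\cdot H^{n-1}>0$ for every nonzero nef $D$. So $C=A^{n-1}$ has $B=A$ and $N=0$.

\section{Asymptotics for big curve classes} \label{sec:asy}

Unless stated otherwise $C=B^{n-1}+N$ is big. We abbreviate $c_k=\calg_k(Y,C)$ and $e_k=\ealg_k(Y,C)$, and set
$$\beta=B^{n-1},\qquad v=B^n,\qquad u=B/v,\qquad\kappa=\tfrac12K_Y\cdot B^{n-1},\qquad x_k=(n!\,v^{n-1}k)^{1/n}+\kappa.$$
Thus $u\cdot\beta=u\cdot C=1$ and $e_k-\kappa=c_k-x_k$. For $D\in V$ put $D^\perp=D-(D\cdot\beta)u$. Give $V$ a Euclidean norm in which $u$ is a unit normal to $\ker\beta$.

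Only finitely many nef classes in $\Lambda$ have $D\cdot C$ below a given bound. So the infimum defining $c_k$ is attained, and we fix an optimiser $D_k$ for each $k$.

\subsection{Optimisers and the Weyl law}

For a divisor with $\chi(D)\geq\chi(\mO_Y)$ define
$$\tau(D):=\big(n!\,v^{n-1}(\chi(D)-\chi(\mO_Y))\big)^{1/n}+\kappa.$$
The constraint in the definition of $c_k$ now reads $\tau(D)\geq x_k$.

\begin{lemma} \label{lem:tau} There is $b>0$ such that the following hold for all divisors $D$ with $s:=D\cdot\beta$ sufficiently large and $|D^\perp|/s$ sufficiently small.
\begin{enumerate}
\item $\tau(D)\geq s-b(1+|D^\perp|^2)/s$.
\item If $D$ is nef then $\tau(D)\leq s+b(1+|D^\perp|)/s$.
\item If $B$ is ample or $n=2$ then $\tau(D)\leq s+(b-b^{-1}|D^\perp|^2)/s$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $f(D)=(v^{n-1}D^n)^{1/n}$. Taking $n$th roots in Prop.~\ref{prop:rr} gives
$$\tau(D)=f(D)+\kappa-\frac{f(D)\,K_Y\cdot D^{n-1}}{2D^n}+O(1/s).$$
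The fraction is homogeneous of degree zero, smooth near $u$, and equal to $\kappa$ at $u$. Hence $\tau(D)=f(D)+O((1+|D^\perp|)/s)$, and (ii) follows from (\ref{eqn:kt}). The Taylor expansion
$$f(D)=s+\frac{(n-1)v}{2s}\,(D^\perp)^2\cdot B^{n-2}+O(|D^\perp|^3/s^2)$$
gives (i), and together with Lem.~\ref{lem:hodge} it gives (iii).
\end{proof}

\begin{prop} \label{prop:opt} As $k\to\infty$ we have $c_k=x_k+O(1)$, $D_k/x_k\to u$, and $D_k\cdot\beta\geq x_k-o(1)$.
\end{prop}

\begin{proof} Choose a divisor $D$ with class in $(x_k+1)u+\Pi$. It is nef, $D^\perp$ is bounded, and $D\cdot\beta\geq x_k+1$. By Lem.~\ref{lem:tau}(i) we have $\tau(D)\geq x_k$ for large $k$, so $c_k\leq D\cdot C=x_k+O(1)$.

As $C$ is big, the sequence $D_k/x_k$ is therefore bounded. Any limit point $D$ is nef with $D\cdot C\leq1$, and $v^{n-1}D^n\geq1$ by Prop.~\ref{prop:rr}. The equality case of (\ref{eqn:kt}) gives $D=u$. So $|D_k^\perp|=o(x_k)$, and Lem.~\ref{lem:tau}(ii) yields $c_k\geq D_k\cdot\beta\geq x_k-o(1)$.
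\end{proof}

\begin{thm} \label{thm:weyl} For every $C\in\NE(Y)$ we have $\calg_k(Y,C)=(n!\,\hvol(C)^{n-1}k)^{1/n}+O(1)$.
\end{thm}

\begin{proof} By Prop.~\ref{prop:opt} we may assume that $C$ is not big. Then $G\cdot C=0$ for some nonzero nef class $G$. For ample $H$ the classes $H+tG$ have constant degree on $C$ and unbounded volume, so $\hvol(C)=0$. The capacities are nonnegative, and we must bound them above.

Take a curve $\Gamma$ with $G\cdot\Gamma>0$. By Fujita vanishing \cite[Thm.~1.4.35]{laz} there is an ample Cartier divisor $H$ such that $\mathcal{I}_\Gamma(H+L)$ has no higher cohomology for any nef Cartier divisor $L$. Choose Cartier divisors $L_t$ with class in $tG+\Pi$. Then $\chi(H+L_t)\geq\chi(\mO_\Gamma(H+L_t))\to\infty$ as $t\to\infty$, while $(H+L_t)\cdot C$ stays bounded.
\end{proof}

\subsection{The error profile}

Let $W$ be the smallest rational subspace of $V$ containing $B$, and let $\bT=W/(W\cap\Lambda)$ with its Haar probability measure. No nonzero rational linear form on $W$ vanishes at $u$, and $\alpha k^{1/n}$ is equidistributed modulo one for $\alpha\neq0$ \cite[Ch.~1, \S2]{kn}. By Weyl's criterion the sequence $x_ku$ is equidistributed in $\bT$.

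Let $T=\Nef(Y)+\R B$. This is a convex cone, not necessarily closed, on which $N$ is nonnegative. Put
$$T^\circ:=\{\delta\in V:\delta+w\in T\text{ for all sufficiently small }w\in W\}.$$
This set contains the interior of $T$, is closed under addition, and is invariant under translation by $\R u$.

\begin{definition} \label{def:profile} The \emph{error profile} of $(Y,C)$ is the function on $\bT$ given by
$$\psi(w):=\inf\{\delta\cdot C:\delta\in T^\circ,\ \delta\cdot\beta>0,\ w+\delta\in\Lambda\}.$$
The \emph{defect} of $(Y,C)$ is $d:=\inf\{D\cdot N:D\in\Lambda\cap T^\circ\}$.
\end{definition}

The function $\psi$ is nonnegative, and it is finite because a nonempty open cone meets every coset of $\Lambda$. For a fixed lattice point $w+\delta$ the conditions on $w\in W$ are open. Hence $\psi$ is upper semicontinuous and attains a maximum. It is also subadditive.

\begin{thm} \label{thm:profile} Let $C$ be a big curve class.
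\begin{enumerate}
\item For almost every $w\in\bT$, if $k_j\to\infty$ and $x_{k_j}u\to w$ in $\bT$ then $e_{k_j}\to\kappa+\psi(w)$. The limiting distribution of $(e_k)$ is the push-forward of Haar measure under $\kappa+\psi$.
\item $\liminf e_k=\kappa+d$, and $d=\inf\psi$.
\item $\esssup\psi\leq\limsup e_k-\kappa\leq\max\psi\leq\esssup\psi+d$.
\item The limit points of $(e_k)$ form an interval. If $d=0$ it is $[\kappa,\kappa+\max\psi]$.
\end{enumerate}
\end{thm}

We note a first consequence. Suppose that $W$ is spanned by nef classes, as is the case when $\rho\leq2$. Take $\delta$ in the relative interior of $W\cap\Nef(Y)$. Then $\psi(-t\delta)\leq t\,\delta\cdot C$ for all $t>0$, and so $d=0$.

The proof of the theorem uses three lemmas. The first constructs candidates for the optimisation problem.

\begin{lemma} \label{lem:upper} If $k_j\to\infty$ and $x_{k_j}u\to w$ in $\bT$, then $\limsup(c_{k_j}-x_{k_j})\leq\psi(w)$.
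\end{lemma}

\begin{proof} Lift $w$ to $W$ and write $x_{k_j}u=w+\lambda_j+\eps_j$ with $\lambda_j\in W\cap\Lambda$ and $\eps_j\to0$ in $W$. Let $\delta$ be as in the definition of $\psi(w)$, and consider
$$G_j:=w+\delta+\lambda_j=x_{k_j}u+\delta-\eps_j\in\Lambda.$$
Some simplex in $T$ is a neighbourhood of $\delta$ in $\delta+W$. Adding a large multiple of $u$ makes its vertices nef, and hence all its points. So $G_j$ is nef for large $j$. Moreover $G_j^\perp$ is bounded and $G_j\cdot\beta-x_{k_j}\to\delta\cdot\beta>0$. By Lem.~\ref{lem:tau}(i), for large $j$ we have $c_{k_j}\leq G_j\cdot C=x_{k_j}+\delta\cdot C+o(1)$.
\end{proof}

The converse is harder, since $D_k^\perp$ may be unbounded and $D_k$ need not lie in $T^\circ$. We handle both problems by passing to a minimal affine span. Write $\vec\mA$ for the space of directions of an affine subspace $\mA$.

\begin{lemma} \label{lem:span} Any sequence $D_{k_j}$ with $k_j\to\infty$ has a subsequence all of whose subsequences have the same affine span $\mA$. This span is rational and $W\subseteq\vec\mA$.
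\end{lemma}

\begin{proof} Take a subsequence whose affine span has least dimension. The rational subspace $\vec\mA$ contains $u=\lim(D_{k_j}-D_{k_1})/x_{k_j}$, and so contains $W$.
\end{proof}

The last lemma is a standard device from the study of lattice-free convex sets; c.f.~\cite{lov}.

\begin{lemma} \label{lem:convex} Let $\mK$ be a nonempty open convex subset of a rational affine subspace $\mA$. There is a rational subspace $U\subseteq\vec\mA$ such that $\mK+U\subseteq\mK+\Lambda$ and the image of $\mK$ in $V/U$ is bounded.
\end{lemma}

\begin{proof} Take $U$ maximal with the first property, and let $q\colon V\to V/U$ be the projection. If the convex set $q(\mK)$, which is open in $q(\mA)$, is unbounded, then $q(\mK)+\R_{\geq0}z\subseteq q(\mK)$ for some nonzero $z\in q(\vec\mA)$. Let $U'/U$ be the smallest rational subspace containing $z$. By Kronecker's theorem $\R_{\geq0}z+q(\Lambda\cap U')$ is dense in $U'/U$. Openness gives $q(\mK+U')\subseteq q(\mK+\Lambda)$. Hence $\mK+U'\subseteq\mK+U+\Lambda\subseteq\mK+\Lambda$, contradicting maximality.
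\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:profile}] (i) We first describe the exceptional set, as a $(W\cap\Lambda)$-periodic subset of $W$. For $\eps>0$ let
$$\psi_\eps(w):=\inf\{\delta\cdot C:\delta\in T^\circ,\ \delta\cdot\beta>-\eps,\ w+\delta\in\Lambda\}=\psi(w-\eps u)-\eps.$$
These functions increase as $\eps\downarrow0$, are at most $\psi$, and have integral $\int_\bT\psi-\eps$. So $\psi_\eps\to\psi$ outside a null set $Z_0$.

Consider a triple $(\mA,a,\eps)$ in which $\mA$ is a rational affine subspace with $W\subseteq\vec\mA$ and $a,\eps\in\Q_{>0}$. Let $\mK$ be the interior in $\mA$ of
$$\{\delta\in T\cap\mA:\delta\cdot\beta>-\eps,\ \delta\cdot C<a\}.$$
Note that $\mK\subseteq T^\circ$. If $\mK\neq\emptyset$, fix $U$ as in Lem.~\ref{lem:convex} with projection $q\colon V\to V/U$. If moreover $U+W=\vec\mA$, consider
$$\{w\in W:q(D-w)\in\partial q(\mK)\text{ for some }D\in\Lambda\cap\mA\},$$
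where the boundary is taken in $q(\mA)$. This set is null, since the boundary of a convex set is null and $w\mapsto q(D-w)$ is an affine surjection from $W$ to $q(\mA)$. Let $Z$ be the union of $Z_0$ and these countably many null sets.

Now let $w\in W\setminus Z$, and suppose that $x_{k_j}u\to w$ in $\bT$ and $c_{k_j}-x_{k_j}\to\ell$. By Prop.~\ref{prop:opt} and Lem.~\ref{lem:upper} it suffices to prove $\psi(w)\leq\ell$. Pass to a subsequence with span $\mA$ as in Lem.~\ref{lem:span}. Fix rational $a>\ell$ and $\eps>0$, and let $\mK$ be as above.

The classes $\delta_j=D_{k_j}-x_{k_j}u$ lie in the convex set $T\cap\mA$. This set contains the $D_{k_j}$, so its interior in $\mA$ is nonempty and dense in it. For large $j$ we have $\delta_j\cdot C<a$, and $\delta_j\cdot\beta>-\eps$ by Prop.~\ref{prop:opt}. Hence $\delta_j\in\overline\mK$, and so $q(\delta_j)$ is bounded.

It follows that the lattice points $D_{k_j}$ are bounded modulo the rational subspace $U+W$. Infinitely many of them lie in one coset, and so $U+W=\vec\mA$ by the choice of $\mA$. Write $x_{k_j}u=w+\lambda_j+o(1)$ with $\lambda_j\in W\cap\Lambda$. Then
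$$q(D_{k_j}-\lambda_j)=q(w+\delta_j)+o(1)$$
is a bounded sequence in the lattice $q(\Lambda)$. Along a subsequence it equals $q(D)$ for a fixed $D\in\Lambda\cap\mA$. Therefore $q(D-w)$ lies in the closure of $q(\mK)$. As $w\notin Z$, it lies in $q(\mK)$ itself. So $D-w\in\mK+U\subseteq\mK+\Lambda$, which gives $\psi_\eps(w)<a$. Letting $\eps\downarrow0$ and $a\downarrow\ell$ yields $\psi(w)\leq\ell$.

For the distribution, consider any weak limit of the empirical measures of the bounded sequence $(x_ku,e_k)$ in $\bT\times\R$. It projects to Haar measure and is supported on limit points of the sequence. By what we have just proved it is carried by the graph of $\kappa+\psi$, and this determines it.

(ii) If $D=xu+\delta$ then $\delta\cdot C=(D\cdot\beta-x)+D\cdot N$. Hence $\inf_{x\in\R}\psi(xu)=d$. Since $\psi$ is upper semicontinuous and $\R u$ is dense in $\bT$, we get $\inf\psi=d$. Every point of $\bT$ is a limit point of $x_ku$, so Lem.~\ref{lem:upper} gives $\liminf e_k\leq\kappa+d$.

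Conversely suppose $c_{k_j}-x_{k_j}\to\ell$. By Prop.~\ref{prop:opt} we have $D_{k_j}\cdot N\leq\ell+o(1)$. Pass to a subsequence as in Lem.~\ref{lem:span} and let $m=\dim\mA$. Pass to a further subsequence lying in one coset of $(m+1)\Lambda$. Each of its tails still spans $\mA$, and so contains the vertices of an $m$-simplex. The barycentre of this simplex lies in $\Lambda$. It also lies in $T^\circ$, because the simplex is nef and $W\subseteq\vec\mA$. Thus $d\leq\ell$.

(iii) The first inequality follows from (i), and the second from Lem.~\ref{lem:upper} and compactness of $\bT$. For $\eps>0$ the set $\{\psi<d+\eps\}$ is open and nonempty. Given $w\in\bT$ it therefore contains a point $w'$ with $\psi(w-w')\leq\esssup\psi$. Subadditivity gives $\psi(w)\leq\esssup\psi+d+\eps$.

(iv) The capacities are nondecreasing and $x_{k+1}-x_k\to0$, so $e_{k+1}\geq e_k-o(1)$. Hence every number between the lower and upper limits is a limit point. The rest follows from (ii) and (iii).
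\end{proof}

\section{Asymptotics for pseudo-polarised varieties} \label{sec:nef}

In this section $A$ is big and nef and $C=A^{n-1}$. Thus $B=A$, $\beta=C$, and $N=0$.

\subsection{The gap}

Let $g=\inf\{D\cdot C:D\in\Lambda,\ D\cdot C>0\}$. If $C$ is proportional to a rational class then $g>0$ and $\Lambda\cdot C=g\Z$. Otherwise $g=0$ and $\Lambda\cdot C$ is dense in $\R$.

\begin{thm} \label{thm:nef} The set of limit points of $(e_k)$ is $[\kappa,\kappa+g]$, and $\on{gap}(Y,C)=g$. If $g>0$ then $(e_k)$ is equidistributed in this interval, and every sufficiently large multiple of $g$ is a capacity.
\end{thm}

\begin{proof} We claim that the condition $\delta\in T^\circ$ can be dropped from the definition of $\psi$. For ample $H$ the class $z=H^\perp$ lies in the interior of $T$ and has $z\cdot C=0$. By Dirichlet's approximation theorem there are $t_j\to\infty$ and $\lambda_j\in\Lambda$ with $\lambda_j-t_jz\to0$. For any $\delta\in V$ the classes $\delta+\lambda_j$ eventually lie in the interior of $T$, and $(\delta+\lambda_j)\cdot C\to\delta\cdot C$. This proves the claim.

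So $\psi=0$ if $g=0$. If $g>0$ then $\psi(w)$ is the representative in $(0,g]$ of $-w\cdot C$ modulo $g$. This is uniformly distributed, since $C$ induces a surjective homomorphism $\bT\to\R/g\Z$. Thm.~\ref{thm:profile} now gives the assertions on $(e_k)$.

As $c_{k+1}-c_k=e_{k+1}-e_k+o(1)$, the gap is at most $g$. If $g>0$ then $(c_k)$ is an unbounded nondecreasing sequence in $g\Z$. Its nonzero steps are therefore eventually equal to $g$.
\end{proof}

For $n\geq3$ an irrational polarisation does not force convergence. On the blowup of $\pr^3$ in a point the ample class $A=\sqrt2H-E$ has $H\cdot A^2=2$ and $E\cdot A^2=1$, so $g=1$.

\subsection{The rate of convergence}

For the rest of this section we assume that $A$ is ample or $n=2$. Write $r_k=\sup_{j\geq k}|e_j-\kappa|$.

\begin{thm} \label{thm:rate} We have $r_k\asymp\Delta_C(k^{1/n})$.
\end{thm}

\begin{proof} Changing the norm, or multiplying the argument by a constant, changes $\Delta_C$ by a bounded factor. So we may use the norm dual to that of \S\ref{sec:asy}, and compare $r_k$ with $\Delta:=\Delta_C(x)$ for $x=x_k$. Write $\xi=(u\cdot\xi)C+\xi^\perp$, so that $|\xi^\perp|=\on{dist}(\xi,\R C)$.

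The convex body $\{|u\cdot\xi|\leq L,\ |\xi^\perp|^2\leq L/x\}$ has volume proportional to $L^{(\rho+1)/2}x^{-(\rho-1)/2}$. By Minkowski's theorem it contains a nonzero point of $\Lambda^\vee$ when $L$ is a large multiple of $x^{(\rho-1)/(\rho+1)}$. Hence there is $b_0>0$ such that for $x\geq1$
\begin{equation} \label{eqn:mink}
\Delta_C(x)\geq b_0\,x^{-(\rho-1)/(\rho+1)}.
\end{equation}
In particular $x\Delta\to\infty$ as $k\to\infty$. Clearly $\Delta$ is bounded above.

We start with the upper bound. For a constant $M\geq1$ set $\eps=M\Delta$ and $R=\sqrt{\eps x}$, so that $R\geq\max\{1,\eps\}$ for large $k$. Consider the cylinder
$$Q=\{D\in V:|D\cdot C|\leq\eps,\ |D^\perp|\leq R\}.$$
Its width with respect to a nonzero $\xi\in\Lambda^\vee$ is
$$2\eps|u\cdot\xi|+2R|\xi^\perp|\geq\eps|\xi|+R|\xi^\perp|\geq\sqrt M,$$
where the last step uses $\eps|\xi|+R^2|\xi^\perp|^2\geq M$. The flatness theorem \cite[\S VII.8]{bar} says that a convex body without lattice points has width bounded in terms of $\rho$ with respect to some such $\xi$. We may thus fix $M$ so that every translate of $Q$ meets $\Lambda$.

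Fix $H\in V$ such that the closed unit ball around $H$ is nef, and put $b_1=1+b(1+(1+|H|)^2)$. Choose a divisor $D$ with class in $(x+b_1\eps)u+RH^\perp+Q$, and let $s=D\cdot C$. Then
$$D=(s-R\,H\cdot C)u+R(H+\delta)\quad\text{with }|\delta|\leq1.$$
Since $s\geq x$ and $R=O(\sqrt x)$, this class is nef for large $k$. Also $|D^\perp|\leq(1+|H|)R$, so Lem.~\ref{lem:tau}(i) gives $\tau(D)\geq s-(b_1-1)\eps\geq x$. Therefore $c_k-x_k\leq(b_1+1)\eps=O(\Delta)$.

Applying Lem.~\ref{lem:tau}(iii) to the optimisers gives, for all large $j$,
\begin{equation} \label{eqn:stab}
|D_j^\perp|^2\leq b\,c_j(c_j-x_j)+b^2.
\end{equation}
In particular $c_k-x_k\geq-b/c_k$. As $x\Delta\to\infty$, we conclude that $|e_k-\kappa|=O(\Delta)$. Since $\Delta_C$ is nonincreasing, $r_k=O(\Delta)$.

For the lower bound let $\xi$ attain the maximum defining $\Delta$. Then $|\xi|\leq1/\Delta$ and $|\xi^\perp|^2\leq1/(x\Delta)=o(1)$, so $|u\cdot\xi|$ is bounded away from zero. As $x_j$ runs from $x$ to $2x$, the numbers $x_j(u\cdot\xi)$ cross an interval of length tending to infinity in steps of size $O(x^{1-n}/\Delta)=o(1)$. One of them is at distance at least $\frac14$ from $\Z$. On the other hand
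$$D_j\cdot\xi=c_j(u\cdot\xi)+D_j^\perp\cdot\xi^\perp$$
is an integer. For this $j\geq k$ we obtain from (\ref{eqn:stab}) that
$$\frac14\leq|c_j-x_j||\xi|+|D_j^\perp||\xi^\perp|\leq\frac{r_k}{\Delta}+O\bigg(\sqrt{\frac{r_k}{\Delta}+\frac{1}{x\Delta}}\bigg).$$
Hence $r_k/\Delta$ is bounded away from zero.
\end{proof}

\begin{cor} \label{cor:rate} Let $\theta=\frac{\rho-1}{n(\rho+1)}$. Then $\liminf k^\theta r_k>0$, and $r_k=k^{-\theta+o(1)}$ for almost every ample $A$.
\end{cor}

\begin{proof} The first claim follows from (\ref{eqn:mink}). The second is clear if $\rho=1$, so let $\rho\geq2$ and $\omega>1/(\rho-1)$. The unit vectors $C$ with $\on{dist}(\xi,\R C)\leq|\xi|^{-\omega}$ form a set of measure $O(|\xi|^{-(1+\omega)(\rho-1)})$, which is summable over nonzero $\xi\in\Lambda^\vee$. By Borel--Cantelli, for almost every $C$ the numbers $|\xi|^\omega\on{dist}(\xi,\R C)$ are bounded away from zero, and then $\Delta_C(x)=O(x^{-1/(1+2\omega)})$. Let $\omega$ decrease to $1/(\rho-1)$ along a sequence. Finally, $A\mapsto A^{n-1}$ is a local diffeomorphism on the ample cone by Lem.~\ref{lem:hodge}, so preimages of null sets are null.
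\end{proof}

\subsection{The cap function}

Let $\on{cap}_{(Y,C)}(x)=\#\{k\geq0:c_k\leq x\}$. The same estimates show that this function is eventually a quasi-polynomial for integral polarisations, extending \cite[Prop.~4.21]{wor}.

\begin{prop} Suppose in addition that $A$ is a Cartier divisor. For each $r\in\Z$ there is a divisor $G$ such that $\on{cap}_{(Y,C)}(r+jA^n)=1+\chi(G+jA)-\chi(\mO_Y)$ for all large $j$.
\end{prop}

\begin{proof} Here $g$ is a positive integer dividing $A^n$, and we may assume that it divides $r$. After adding a multiple of $A^n$ to $r$, Thm.~\ref{thm:nef} shows that $r+jA^n$ is a capacity for every $j\geq0$. Let $G_j=D_k$ for the largest $k$ with $c_k=r+jA^n$. Then $G_j$ maximises $\chi$ among nef divisors of degree at most $r+jA^n$, and
$$\on{cap}_{(Y,C)}(r+jA^n)=1+\chi(G_j)-\chi(\mO_Y).$$
Since $\tau(G_j)\geq\tau(G_0+jA)$, parts (i) and (iii) of Lem.~\ref{lem:tau} show that $G_j^\perp$ is bounded. So the divisors $G_j-jA$ lie in finitely many classes. By Prop.~\ref{prop:rr} only finitely many polynomials $f_j(i)=\chi(G_j+(i-j)A)$ occur. Let $f_{j_0}$ be the one that is largest near $+\infty$. Maximality of $\chi(G_i)$ gives $f_{j_0}(i)\leq f_i(i)$ for $i\geq j_0$, so equality holds for large $i$. Take $G=G_{j_0}-j_0A$.
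\end{proof}

\section{Weakly polarised surfaces and examples} \label{sec:weak}

\subsection{A criterion for convergence}

We return to a big class $C=B^{n-1}+N$.

\begin{prop} \label{prop:poly} Suppose that $n=2$ or that $\Nef(Y)$ is rational polyhedral. Let
$$\phi(x):=\inf\{D\cdot C:D\in\Lambda\cap T,\ D\cdot\beta>x\}.$$
Then $\liminf e_k=\kappa$ and $\limsup e_k=\kappa+\sup_{x\in\R}(\phi(x)-x)$. The error terms converge if and only if
$$\mathcal{G}:=\{D\cdot\beta:D\in\Lambda\cap T,\ D\cdot N=0\}$$
is dense in $\R$.
\end{prop}

\begin{proof} In both cases $T$ is rational polyhedral. This is clear in the second. If $n=2$, write $B=H+E$ with $H$ ample and $E$ an effective $\R$-Cartier $\R$-divisor. For $D$ near $B$ the class $D-E$ is ample, so $D$ is nef exactly when it is nonnegative on the components $E_i$ of $E$. Hence $T$ is cut out by the inequalities $D\cdot E_i\geq0$ for those $i$ with $B\cdot E_i=0$.

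The rational subspace $T\cap(-T)$ contains $B$ and therefore $W$. It follows that $T^\circ=T$, that $N$ vanishes on $W$, and that $d=0$. Also $\psi(w)=\phi(w\cdot\beta)-w\cdot\beta$, so the two limits come from Thm.~\ref{thm:profile}.

If $\mathcal{G}$ is dense then $\phi(x)=x$. Suppose instead that $\mathcal{G}$ misses an interval $(x,x+p)$. The monoid $\Lambda\cap T$ is finitely generated by Gordan's lemma, so the nonzero values of $N$ on it are at least some $\nu>0$. Then $\phi(x)-x\geq\min\{p,\nu\}>0$.
\end{proof}

A big divisor class on a surface is big as a curve class. When $Y$ is $\Q$-factorial, uniqueness in Prop.~\ref{prop:zar} identifies $B$ with the usual positive part.

\begin{cor} \label{cor:surface} Let $A=B+N$ be a big class on a normal projective surface. Then $\liminf\ealg_k(Y,A)=\frac12K_Y\cdot B$, and $\ealg_k(Y,A)$ converges if and only if $B$ is not proportional to a rational class.
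\end{cor}

\begin{proof} We have $(\Lambda\cap W)\cdot B\subseteq\mathcal{G}\subseteq\Lambda\cdot B$. If $B$ is proportional to a rational class then the last group is discrete. Conversely, if $\mathcal{G}$ is not dense then the first group is cyclic, so a nonzero multiple of $B$ defines a rational linear form on $W$. By Lem.~\ref{lem:hodge} the intersection form is nondegenerate on $W$, and so this multiple is a rational class. Now apply Prop.~\ref{prop:poly}.
\end{proof}

\subsection{Two examples}

The first example shows that the oscillation of the error terms can exceed the gap.

\begin{example} \label{ex:hirz} Let $Y=\mathbb{F}_3$, with negative section $\sigma$ and fibre $F$. Take $B=\sigma+3F$ and $A=B+\frac13\sigma$, so that $\kappa=-\frac52$. A class $D=y_1B+y_2F$ lies in $T$ exactly when $y_2\geq0$, and
$$D\cdot B=3y_1+y_2,\qquad D\cdot A=3y_1+\tfrac43y_2.$$
Thus $\phi(x+3)=\phi(x)+3$, and $\phi$ takes the values $\frac43,\frac83,3$ on the intervals $[0,1),[1,2),[2,3)$. By Prop.~\ref{prop:poly},
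$$\limsup e_k-\liminf e_k=\tfrac53.$$
However $\chi(D+F)=\chi(D)+D\cdot F+1>\chi(D)$ for nef $D$, so $\on{gap}(Y,A)\leq F\cdot A=\frac43$.
\end{example}

The second shows that the defect can be positive. It adapts the construction of irrational $s$-invariants by Cutkosky--Ein--Lazarsfeld \cite{cel}.

\begin{example} \label{ex:defect} Let $S$ be the fourth power of an elliptic curve. A real symmetric $4\times4$ matrix defines a divisor class on $S$. The class is integral if the matrix is, and it is nef (resp.~ample) exactly when the matrix is positive semidefinite (resp.~definite). Three times an ample divisor on $S$ is very ample. Let $I$ be the $2\times2$ identity matrix and let
$$J=\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad H_1=3(I\oplus I),\qquad H_2=2H_1+3(I\oplus J).$$
The eigenvalues of $J$ are $\pm\sqrt2$, so $H_1$ and $H_2$ are very ample. They embed $S$ in a product $P$ of two projective spaces, with hyperplane classes $h_1,h_2$. Put $h=h_1+h_2$ and choose $m$ with $\mathcal{I}_S(mh)$ globally generated. For a large integer $q\geq m+3$ take a smooth irreducible divisor $\Sigma\subseteq S$ of class $q(H_1+H_2)-3(J\oplus2I)$. Let $Y$ be the blowup of $P$ along $\Sigma$, with exceptional divisor $E$.

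Write classes on $Y$ as
$$D=y_1(h_2-2h_1)+y_2(qh-E)+y_3h_1,$$
so that $\Lambda=\Z^3$. On the strict transform $\widetilde S\cong S$ this class restricts to
$$3\big((y_1+y_3)I+y_2J\big)\oplus3\big((2y_2+y_3)I+y_1J\big).$$
Hence the linear forms
$$\gamma_1=y_1-\sqrt2y_2+y_3,\qquad\gamma_2=-\sqrt2y_1+2y_2+y_3,\qquad N=\frac{\sqrt2\gamma_1+\gamma_2}{1+\sqrt2}=y_3$$
lie in $\NE(Y)$. They all vanish on $B=(\sqrt2,1,0)$.

We check that $B$ is big and nef. We have $B=L-E$, where $L=(q-2\sqrt2)h_1+(q+\sqrt2)h_2$ and $L-mh$ is ample on $P$. The divisor $mh-E$ is effective with base locus inside $\widetilde S\cup E$. So $B$ is big, and is nonnegative on curves not contained in $\widetilde S\cup E$. Its restriction $L|_S-\Sigma$ to $\widetilde S$ is nef by the matrix formula. Finally, consider the conormal sequence
$$0\to\mathcal{N}^\vee_{S/P}|_\Sigma\to\mathcal{N}^\vee_{\Sigma/P}\to\mO_\Sigma(-\Sigma)\to0.$$
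The outer terms become nef after twisting by any rational class $L'$ on $P$ with $L'-L$ ample, and hence so does the middle term \cite[Thm.~6.2.12]{laz}. This says that $L'-E$ is nef on $E$. Letting $L'\to L$ shows that $B$ is nef on $E$.

Therefore $C=B^{n-1}+N$ is the Zariski decomposition of a big class. Here $W=\{y_3=0\}$. The forms $\gamma_1,\gamma_2$ are nonnegative on $T$ and do not vanish identically on $W$, so they are positive on $T^\circ$. Thus $y_3\geq1$ on $\Lambda\cap T^\circ$, and Thm.~\ref{thm:profile} gives
$$\liminf_{k\to\infty}\ealg_k(Y,C)\geq\tfrac12K_Y\cdot B^{n-1}+1.$$
\end{example}

\section{Consequences for ECH capacities} \label{sec:ech}

Let $\Omega\subseteq\R^2_{\geq0}$ be a rational-sloped convex domain: a polygon with edges of rational slope, lying between the axes and the graph of a concave nonincreasing function. Its preimage $X_\Omega\subseteq\C^2$ under the standard moment map is a convex toric domain. Let $(Y_\Omega,A_\Omega)$ be the corresponding polarised toric surface. By \cite[Thm.~1.5]{ech} we have $\cech_k(X_\Omega)=\calg_k(Y_\Omega,A_\Omega)$ for all $k$. Set
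$$e_k(X_\Omega)=\cech_k(X_\Omega)-\sqrt{4\on{area}(\Omega)k}.$$

\begin{cor} Suppose that $\Omega$ has $m$ edges and lattice perimeter $\ell$. Then $e_k(X_\Omega)$ converges if and only if some two edges have incommensurable lattice lengths, and in that case the limit is $-\ell/2$. In all cases
$$\sup_{j\geq k}\big|e_j(X_\Omega)+\tfrac12\ell\big|\asymp\Delta_{A_\Omega}(\sqrt k).$$
This is at least a positive multiple of $k^{-\frac{m-3}{2(m-1)}}$, and it equals $k^{-\frac{m-3}{2(m-1)}+o(1)}$ for almost every $\Omega$ with a given normal fan.
\end{cor}

\begin{proof} The toric boundary divisors generate $\Lambda$, their sum is $-K_{Y_\Omega}$, and their degrees on $A_\Omega$ are the lattice lengths of the edges. Also $A_\Omega^2=2\on{area}(\Omega)$ and $\rho=m-2$. Apply Thm.~\ref{thm:nef}, Thm.~\ref{thm:rate}, and Cor.~\ref{cor:rate}.
\end{proof}

\end{document}
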